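# A computer-free proof that g(6,3) = g(7,3) = g(7,4) = 2 and g(8,3) = 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gentle and Wanless determined four values of the perfect sequence covering array number by exhaustive computer search. We prove all four by hand. The main step is that twelve permutations of eight symbols cannot cover every ordered triple exactly twice. It follows from the pigeonhole principle and two observations about six pairwise intersecting triples. We do not recover their additional inequality $g(8,4)>2$.

## 1. Introduction

A *perfect sequence covering array* PSCA$(v,t,\lambda)$ is a list of orderings of $v$ symbols, called *rows*, such that every sequence of $t$ distinct symbols is a subsequence of exactly $\lambda$ rows. Repeated rows are allowed and are counted separately. Let $g(v,t)$ be the least positive $\lambda$ for which such an array exists [9].

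Two facts follow from the definition.

- A sequence of $j\le t$ distinct symbols occurs in exactly $t!\lambda/j!$ rows. In particular, there are $t!\lambda$ rows.
- Deleting a symbol shows that $g(v-1,t)\le g(v,t)$ for $v>t$.

We prove the following result, announced in the abstract of [5] and contained in its Theorem 3.2.

**Theorem (Gentle and Wanless).** $g(6,3)=g(7,3)=g(7,4)=2$ *and* $g(8,3)=3$.

### Previous proofs

The upper bounds come from arrays found by computer, by Gentle and Wanless [5] and independently by Na, Jedwab and Li [8].

Mathon and Tran van Trung [7] proved $g(5,3)>1$ by hand and $g(7,4)>1$ by computer. Klein [6] later proved $g(7,4)>1$ by hand. Chee, Colbourn, Horsley and Zhou [2] proved $g(2t,t)>1$ for all $t\ge3$.

The hard part of the theorem is $g(8,3)>2$, which [8] leaves open. The only earlier proof I know is the computation in [5]. It generates all $12$, $314$, $1957$ and $146$ isomorphism classes of PSCA$(v,3,2)$ for $v=4,5,6,7$, using restrictions on how symbols are distributed among the columns. It then finds that none of the last $146$ extends to eight symbols.

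### What is new

1. Section 2 proves $g(8,3)>2$ in a few lines from the definition, without computation or classification.
2. Section 3 proves $g(2t-1,t)>1$ for all $t\ge3$ by one count. This replaces the separate arguments for $g(5,3)>1$ and $g(7,4)>1$, and improves the bound of [2] by one symbol.
3. Section 4 verifies the upper bounds by hand. The arrays are those of [5], but two of them are rewritten so that they arise from two and four base rows.

No outside result is used.

### What is not proved

Theorem 3.2 of [5] has a second sentence: "Additionally, $g(8,4)>2$." I have not found a proof of that inequality by hand, so on that clause this paper falls short of [5]. Section 5 proves two weaker statements. The four exact values do not depend on the clause.

## 2. Eight symbols need more than twelve rows

**Proposition 1.** *There is no* PSCA$(8,3,2)$.

*Proof.* Suppose there is one. It has twelve rows and eight symbols, so two rows $p$ and $q$ have the same second symbol $w$. Let $a$ be the first symbol of $p$.

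For each of the six symbols $x\notin\{a,w\}$, let $D_x$ be the set of rows in which $w$ lies between $a$ and $x$. These are the rows containing $awx$ or $xwa$, so $|D_x|=4$. For $x\ne y$, a row belongs to exactly one of $D_x$ and $D_y$ if and only if $w$ lies between $x$ and $y$ in that row. Thus $|D_x\triangle D_y|=4$, and so $|D_x\cap D_y|=2$.

Every $D_x$ contains $p$. Call the eleven rows other than $p$ *points*, and call the six sets $L_x=D_x\setminus\{p\}$ *lines*. Each line has three points, and any two lines meet in exactly one point.

**(i) No point lies on four or more lines.** Suppose four lines pass through a point. A line missing that point would meet them in four different points, which is impossible. So all six lines pass through it. They then cover $1+6\cdot2=13$ points, but there are only eleven.

**(ii) No point lies on exactly one line.** Otherwise each of the other five lines would meet that line in one of its two remaining points. One of these points would lie on at least $1+3=4$ lines, contrary to (i).

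Now let $b$ be the first symbol of $q$. If $b=a$, then $q$ lies on all six lines, contrary to (i). If $b\ne a$, then $a$ follows $w$ in $q$, and only $b$ precedes $w$. So $q$ lies on $L_b$ and on no other line, contrary to (ii). ∎

Step (i) is the standard sunflower argument for sets with constant pairwise intersection size; compare Deza [3].

## 3. Multiplicity one

Recording positions relative to $t-2$ fixed symbols is an idea from [2]; see also [4]. We combine it with the method of Bose and Bush [1] for orthogonal arrays, which counts agreements with a fixed row.

In a PSCA$(v,t,\lambda)$ with $t\ge3$, fix a row $\pi$ and choose $t-2$ symbols, called *anchors*. The anchors divide the other $m=v-t+2$ symbols of $\pi$ among $t-1$ *gaps*, including the gaps at the two ends. Let $s$ be the number of unordered pairs of non-anchors that share a gap of $\pi$.

Let $Y$ be the set of rows in which the anchors appear in the same order as in $\pi$. For $\sigma\in Y$, let $\alpha(\sigma)$ be the number of non-anchors that occupy the same gap in $\sigma$ as in $\pi$. Then $\alpha(\pi)=m$, and

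$$
|Y|=t(t-1)\lambda,\qquad 
\sum_{Y}\alpha=mt\lambda,\qquad 
\sum_{Y}\alpha(\alpha-1)=\bigl(m(m-1)+2s\bigr)\lambda. \tag{1}
$$

Indeed, the order of the anchors specifies a sequence of length $t-2$, which occurs in $t(t-1)\lambda$ rows. Placing one further symbol in a given gap specifies a sequence of length $t-1$, which occurs in $t\lambda$ rows. Placing two further symbols specifies one sequence of length $t$ if their gaps differ, and two such sequences if their gaps coincide.

**Proposition 2.** *For $t\ge3$ there is no* PSCA$(2t-1,t,1)$. *In particular, $g(5,3)>1$ and $g(7,4)>1$.*

*Proof.* Here $m=t+1$. Choose the anchors so that two gaps of $\pi$ have size $2$ and the other $t-3$ have size $1$. Then $s=2$, and (1) gives

$$
\sum_Y(\alpha-1)(\alpha-2)=\bigl(t(t+1)+4\bigr)-2t(t+1)+2t(t-1)=t^2-3t+4.
$$

Every term is nonnegative, because $\alpha$ is an integer. But the term for $\pi$ alone is $t^2-t$, which exceeds $t^2-3t+4$ when $t\ge3$. ∎

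## 4. The three arrays

### A test for strength three

Fix a symbol $w$ and one side of it, left or right. For each row in which $w$ is neither first nor last, write down the set of symbols on that side of $w$.

Suppose every symbol other than $w$ lies in $\mu+\lambda$ of these sets, and every pair of such symbols lies in $\mu$ of them. Then, for distinct $a,b\ne w$, exactly $\lambda$ of the sets contain $a$ but not $b$. Hence every triple with middle symbol $w$ occurs in exactly $\lambda$ rows.

### A PSCA(7,3,2)

Use the symbols $\mathbb Z_6\cup\{\infty\}$, with translations fixing $\infty$. Take the twelve translates of

$$
0\,1\,3\,5\,4\,\infty\,2,\qquad 0\,\infty\,4\,3\,5\,1\,2 .
$$

The triple $a\,\infty\,b$ occurs in exactly two rows: the one beginning $a\,\infty$ and the one ending $\infty\,b$. By translation, it remains to test $w=0$. Its left sets are

$$
5,\quad 34,\quad 124,\quad 1235,\quad 2\infty,\quad 13\infty,\quad 145\infty,\quad 2345\infty .
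$$

Each symbol lies in four of them and each pair in two, as required.

### A PSCA(8,3,3)

Take the following eighteen rows.

```
04712563  05672341  06432157  07351462  16547203  17453026
17630245  25476301  26751043  27410365  31526074  34675102
37206154  42351067  46051327  50213476  53764201  61234075
```

The table lists the sets for the test, in the order of the rows. In each line, every symbol other than $w$ occurs $\mu+3$ times and every pair occurs $\mu$ times.

| $w$ | side | $\mu$ | sets |
|---|---|---|---|
| 0 | right | 2 | 3, 26, 245, 1, 34, 356, 47, 2, 1456, 67, 12357, 123467, 1, 57 |
| 1 | right | 3 | 2356, 57, 246, 034, 0356, 024567, 02, 45, 067, 237, 3467, 023457 |
| 2 | right | 3 | 356, 134, 157, 03, 6, 45, 0467, 01456, 013567, 7, 13467, 01, 03457 |
| 3 | right | 3 | 14, 1257, 12456, 026, 0245, 01, 56, 01567, 27, 467, 012467, 0457 |
| 4 | left | 4 | 0, 023567, 06, 01357, 156, 17, 012367, 25, 012567, 27, 3, 01235, 3567, 1236 |
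| 5 | left | 3 | 01247, 0, 012346, 037, 16, 147, 2, 267, 13, 3467, 012367, 234, 046 |
| 6 | left | 4 | 012457, 05, 0, 013457, 1, 17, 2457, 2, 012347, 1235, 34, 0237, 012345, 4, 357 |
| 7 | left | 3 | 04, 056, 0, 1456, 1, 1, 245, 26, 2, 012356, 346, 3, 012345, 35, 012346 |

### A PSCA(7,4,2)

Again use $\mathbb Z_6\cup\{\infty\}$. Take the 24 translates of the base rows

$$
0\,\infty\,35124,\qquad 0\,\infty\,34215,\qquad 0\,\infty\,21543,\qquad 0\,\infty\,45123,
$$

together with their 24 reverses. Call the last five symbols of a base row its *tail*.

By reversal, it suffices to check sequences of the forms $a\infty bc$, $\infty abc$ and $abcd$, with $a,b,c,d\in\mathbb Z_6$. In a reversed row only one symbol follows $\infty$, so the reversed rows contain neither of the first two forms.

The *code* of a sequence in $\mathbb Z_6$ is its list of successive differences. For example, $352$ has code $23$. Two sequences have the same code exactly when one is a translate of the other, and the translation is then unique. In the tables below, subsequences are taken in lexicographic order of their positions.

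**Sequences $a\infty bc$.** Translate so that $a=0$. Only the four base rows can contain the sequence, so we need each ordered pair to occur in two tails. This holds because $3$ is first in two tails and last in the other two, while deleting $3$ leaves the reverse pairs $5124$, $4215$ and $2154$, $4512$.

**Sequences $\infty abc$.** The triples in the tails have the following codes.

| tail | codes |
|---|---|
| 35124 | 22 23 25 41 43 52 21 23 32 12 |
| 34215 | 14 13 11 55 53 44 45 43 34 54 |
| 21543 | 54 53 52 35 34 25 45 44 35 55 |
| 45123 | 12 13 14 31 32 41 21 22 31 11 |

Each of the $5\cdot4=20$ possible codes occurs twice, as required.

**Sequences $abcd$.** Reversal changes a code $\gamma=(i,j,k)$ into $\gamma^*=(-k,-j,-i)$. Let $n(\gamma)$ count the subsequences with code $\gamma$ in the four base rows. A sequence with code $\gamma$ then occurs in $n(\gamma)+n(\gamma^*)$ rows of the array.

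For each subsequence, the table gives the lexicographically smaller of $\gamma$ and $\gamma^*$. Codes with $\gamma=\gamma^*$ are in bold.

| base row without $\infty$ | codes |
|---|---|
| 035124 | 322 323 143 341 323 352 521 341 431 112 221 223 232 412 212 |
| 034215 | 253 313 311 113 313 223 122 322 232 214 125 143 134 211 212 |
| 021543 | 214 253 252 134 **234** 144 125 144 **135** 111 121 221 131 113 112 |
| 045123 | 412 352 252 431 **432** 441 521 441 **531** 111 121 122 131 311 211 |

The four bold codes occur once each, and 28 other codes occur twice each. These account for all $4+2\cdot28=60=5\cdot4\cdot3$ possible codes. In every case $n(\gamma)+n(\gamma^*)=2$, as required.

### Proof of the Theorem

Proposition 2, together with the first and third arrays, gives

$$
2\le g(5,3)\le g(6,3)\le g(7,3)\le2
\qquad\text{and}\qquad g(7,4)=2 .
$$

Also $g(8,3)\ge g(7,3)=2$. Proposition 1 excludes the value $2$, so the second array gives $g(8,3)=3$. ∎

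## 5. Partial results on the additional inequality

The computed inequality $g(8,4)>2$ of [5] says that no PSCA$(v,4,2)$ exists for $v\ge8$. We prove this for $v\ge10$. For $v\ge 8$ we prove it for arrays that, like the PSCA$(7,4,2)$ above, are closed under reversal.

**Proposition 3.**

(a) $g(10,4)>2$.

(b) *No* PSCA$(8,4,2)$ *consists of 24 rows and their reverses.*

*Proof.* (a) Apply (1) with gaps of sizes $3,3,2$, so that $m=8$ and $s=7$. Then

$$
\sum_Y(\alpha-2)(\alpha-3)=(70-4\cdot32+6\cdot12)\lambda=14\lambda .
$$

All terms are nonnegative, and $\pi$ contributes $30$. Hence $\lambda>2$.

(b) This is a rank argument in the spirit of [9]. Number the symbols. For each of the 28 pairs $a<b$, put $y_{ab}(\sigma)=1$ if $a$ precedes $b$ in $\sigma$, and $y_{ab}(\sigma)=-1$ otherwise.

On the set of all $8!$ orderings these functions are linearly independent, since swapping adjacent symbols $a,b$ changes only $y_{ab}$. A product $y_{ab}y_{cd}$ depends on the order of at most four symbols, so its mean over a PSCA$(8,4,2)$ equals its mean over all orderings. The two Gram matrices are therefore proportional, and the $48\times28$ matrix $\bigl(y_{ab}(\sigma)\bigr)$ has rank 28.

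Reversing an ordering negates its row of this matrix. An array made of 24 reverse pairs would thus give rank at most 24, a contradiction. ∎
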